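\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\co}{\colon\thinspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\vect}{Vect}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On Aubry Sets and Poincar\'e Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short proof of Massart's theorem relating the faces of Mather's
$\al$-function to the topology of the Aubry set. On a closed, orientable
surface, a direction in a face defines an area-preserving flow which fixes
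the Aubry set, and the integrality of the face follows from Poincar\'e
recurrence. One equality in the original statement can fail when the Aubry
set contains an unrectifiable set of fixed points. We give an example, and
prove the equality in all other cases.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the notation of Aubry-Mather theory. Let $M$ be a closed,
connected Riemannian manifold, and let $L$ be a Tonelli Lagrangian: a $C^2$
function on $TM$ which, in each fiber, is superlinear and has positive
definite Hessian. Write $H$ for its Hamiltonian, and
$A(\ga)=\int L(\ga,\dot\ga)\,dt$ for the action of an absolutely continuous
curve. For a smooth closed one-form $\om$, Mather \cite{Mather91} sets
\[
\al(\om)=-\min_\mu\int_{TM}(L-\om)\,d\mu ,
\]
where $\mu$ runs over the compactly supported probability measures invariant
under the Euler-Lagrange flow. This defines a convex function on $H^1(M,\R)$.

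A point $x$ belongs to the Aubry set $\A_\om\subset M$ if there are closed
curves through $x$, with durations tending to infinity, along which the action
of $L-\om+\al(\om)$ tends to zero. The Aubry set is the projection of a
compact invariant set \cite{Mather93}. So the set $B_\om$ of those points of
$\A_\om$ which lie on no non-constant $C^1$ arc contained in $\A_\om$ consists
of fixed points of the flow.

Let $F_\om$ be the largest face of the epigraph of $\al$ having $[\om]$ in its
relative interior, and let $\vect F_\om\subset H^1(M,\R)$ be its space of
directions. Thus $c\in\vect F_\om$ when $\al$ is affine on a segment of
direction $c$ centered at $[\om]$, that is, when
\begin{equation}\label{face}
\al([\om]+tc)+\al([\om]-tc)\leq 2\al([\om])\quad\mbox{for some } t>0.
\end{equation}
Let $V_\om\subset H_1(M,\R)$ be spanned by the integer classes which, for
every $\ep>0$, contain a piecewise $C^1$ closed curve whose part outside
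$\A_\om$ has length less than $\ep$. Following Massart \cite{Massart03}, we
compare $\vect F_\om$ with three subspaces of $H^1(M,\R)$:
\begin{itemize}
\item the annihilator $V_\om^\perp$ of $V_\om$;
\item the space $G_\om$ of classes of closed Lipschitz one-forms which are
zero at every point of $\A_\om$;
\item the space $E_\om$ of classes of closed $C^1$ one-forms whose support
does not meet $\A_\om$.
\end{itemize}
We call a subset of $M$ \emph{rectifiable} if it is covered by countably many
$C^1$ arcs and a set of zero one-dimensional Hausdorff measure.

\begin{theorem}\label{main}
\emph{(i)} In every dimension,
$E_\om\subset\vect F_\om\subset G_\om\subset V_\om^\perp$.

\emph{(ii)} If $M$ is an orientable surface, then $E_\om=\vect F_\om=G_\om$.
This space is spanned by the Poincar\'e duals of the closed curves in
$M\setminus\A_\om$, so it has a basis of integer classes.

\emph{(iii)} If $M$ is an orientable surface and $B_\om$ is rectifiable, then
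all four spaces are equal. This applies, for instance, when $\A_\om$ contains
at most countably many fixed points.
\end{theorem}

\begin{theorem}\label{example}
There is a smooth mechanical Lagrangian on $\T^2$ for which
$\vect F_0\neq V_0^\perp$.
\end{theorem}

Theorem \ref{main} is Theorem 1 of \cite{Massart03}, with two corrections.
First, (iii) is stated there with no condition on $B_\om$, and Theorem
\ref{example} shows that it is then false. Second, $G_\om$ is defined there
with $C^1$ forms, although the form constructed in the proof of
$\vect F_\om\subset G_\om$ is only continuous; the sequel \cite{Massart07}
uses continuous forms. We obtain a Lipschitz form. On orientable surfaces, (ii)
shows that Lipschitz and $C^1$ forms give the same space. On other manifolds
we do not claim that the form can be taken $C^1$.

The heart of the theorem is (ii), from which Massart deduces that Mather's
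$\beta$-function is differentiable in $k$ directions at a $k$-irrational
class. In \cite{Massart03} it is reached through (iii). The Aubry set is
straightened into a geodesic lamination by \cite{BG}, the complement is
described by \cite{CB}, and the torus is referred to \cite{Bangert}. Massart
has since reported that this proof of differentiability has gaps, and covers
only Riemannian metrics of negative curvature \cite[\S1.1]{Massart09b}. He
proved $E_\om=\vect F_\om$ for the torus in \cite{Massart09b}, using a
Sard-type lemma of Ferry, and for surfaces on which $\vect F_\om$ is assumed
integer in \cite{Massart09a}. Those two papers allow time-periodic
Lagrangians, which we do not consider. We know of no earlier complete proof of
(ii) in every genus.

Our proof of (ii) uses nothing about $\A_\om$ except that it is closed. A
closed one-form on a surface generates an area-preserving flow. If the form
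vanishes on $\A_\om$, the flow preserves the complement of $\A_\om$, and by
recurrence almost every orbit there nearly closes up. So the mean homology
class of the flow, which is dual to the class of the form, is carried by the
complement. This last duality belongs to the theory of asymptotic cycles of
Schwartzman \cite{Schwartzman}.

The ideas behind (i) are known. Proposition \ref{strict} is a form of the
averaging argument of Fathi and Siconolfi \cite{FS}, and subsolutions were
applied to these inclusions in \cite{Massart07}. For (iii) we combine a
Sard-type property, in the spirit of \cite{FFR, Massart09b}, with Stokes'
formula on a gap of finite area. The latter device comes from work on the
stable norm in codimension one \cite{AB, CGN}.

\section{Preliminary results}

Replacing $L$ with $L-\om+\al(\om)$, we assume from now on that $\om=0$ and
$\al(0)=0$, and we drop the index $\om$.

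We quote two general facts. Tonelli's theorem \cite{Mather91} says that the
curves $[0,1]\to M$ with action at most a given constant form a compact set
in the uniform topology. Fathi's weak KAM theorem \cite{Fathi}, with Bernard's
$C^{1,1}$ regularisation of subsolutions \cite{Bernard}, says that every class
$c\in H^1(M,\R)$ contains a closed Lipschitz one-form $p$ such that
\begin{equation}\label{sub}
H(x,p_x)\leq\al(c)\quad\mbox{for all } x\in M.
\end{equation}

\begin{proposition}\label{strict}
There is a continuous function $u$ on $M$ such that
\[
D(\ga):=A(\ga)-u(\ga(1))+u(\ga(0))\geq0
\]
for every curve $\ga\co[0,1]\to M$. Moreover, for every compact set $K$
disjoint from $\A$ there is $\delta>0$ such that
$D(\ga)\geq\delta\length(\ga)$ whenever $\ga$ meets $K$.
\end{proposition}

\begin{proof}
Let $\Phi(x,y)$ be Ma\~n\'e's potential, the infimum of the actions of the
curves from $x$ to $y$, of any duration. It satisfies the triangle inequality,
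and $\Phi(x,y)\leq C\,d(x,y)$. By (\ref{sub}) with $c=0$ there is a function
$w$ with $L\geq dw$, whence $\Phi(x,y)\geq w(y)-w(x)$. So $\Phi$ is finite,
Lipschitz, and zero on the diagonal.

Set $u(x)=\int_M\Phi(z,x)\,dz$, where $dz$ is the normalised volume. If $\ga$
goes from $x$ to $y$, then
\[
D(\ga)=\int_M\bigl(\Phi(z,x)+A(\ga)-\Phi(z,y)\bigr)\,dz ,
\]
and the integrand is continuous and non-negative. If $D(\ga)=0$, the integrand
vanishes at $z=y$, that is, $\Phi(y,x)+A(\ga)=0$. Then for every $n$ we can
complete $\ga$ to a closed curve with action in $[0,n^{-2}]$. Going $n$ times
around this curve, we see that $\ga$ lies in $\A$.

Thus $D>0$ on the closed set of curves which meet $K$, and by Tonelli's
theorem $D\geq\ep>0$ on that set. Superlinearity gives a constant $C'>0$ with
$\length(\ga)\leq D(\ga)+C'$ for all $\ga$. Take $\delta=(1+C'/\ep)^{-1}$.
\end{proof}

\section{Faces of the epigraph}

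\begin{proof}[Proof of $G\subset V^\perp$]
Let $\eta$ be a closed one-form vanishing on $\A$; here it need only be
continuous. If $h$ is one of the classes which span $V$, then
$|\langle[\eta],h\rangle|\leq\ep\|\eta\|_\infty$ for every $\ep>0$.
\end{proof}

\begin{proof}[Proof of $\vect F\subset G$]
Take $c\in\vect F$, scaled so that $\al(c)+\al(-c)\leq0$. Let $p^\pm$ be forms
given by (\ref{sub}) in the classes $\pm c$. The form $(p^+-p^-)/2$ has class
$c$, so it is enough to show that a point $x$ with $p^+_x\neq p^-_x$ is not
in $\A$.

The form $(p^++p^-)/2$ is exact; call it $dw$. Since $H$ is strictly convex in
the fibers, $H(y,d_yw)\leq0$ for all $y$, with strict inequality at $x$. So
for some $\ep\in\,]0,1]$ we have $H(y,d_yw+q)\leq-\ep$ whenever
$d(x,y)\leq\ep$ and $|q|\leq\ep$. By Fenchel's inequality, $L-dw\geq0$
everywhere, and
\[
(L-dw)(y,v)\geq\ep(1+|v|)\quad\mbox{when } d(x,y)\leq\ep .
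\]
A closed curve through $x$ of duration at least one either stays in this ball,
or travels a distance $\ep$ in it. In both cases its action is at least
$\ep^2$. Hence $x\notin\A$.
\end{proof}

\begin{proof}[Proof of $E\subset\vect F$]
Let $\eta$ be a closed one-form whose support $K$ is disjoint from $\A$. Take
$\delta$ from Proposition \ref{strict}, and scale $\eta$ so that
$\|\eta\|_\infty\leq\delta$. Then $\pm\int_\ga\eta\leq D(\ga)$ for every
$\ga\co[0,1]\to M$. Apply this to the orbit starting at $(x,v)$, and integrate
against an invariant measure $\mu$. The terms in $u$ cancel, leaving
$\pm\int\eta\,d\mu\leq\int L\,d\mu$. So $\al(\pm[\eta])\leq0$, and
(\ref{face}) holds.
\end{proof}

\subsection{The two-dimensional case}

From now on $M$ is an oriented surface, with area form $\Omega$.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $W\subset H^1(M,\R)$ be spanned by the Poincar\'e duals of the closed
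curves in $M\setminus\A$. The dual of a closed curve has a smooth
representative supported in any given neighborhood of the curve, so
$W\subset E$. By (i), it remains to prove $G\subset W$.

Let $\eta$ be a closed Lipschitz one-form vanishing on $\A$. Since the cup
product is non-degenerate, it suffices to show that
$\int_M\theta\wedge\eta=0$ for every smooth closed one-form $\theta$ whose
class is orthogonal to $W$. Such a $\theta$ has no periods in $M\setminus\A$,
so there it is the differential of a smooth function $g$, possibly unbounded.

Define a Lipschitz vector field $X$ by $\Omega(X,\cdot)=\eta$, and let
$\phi_t$ be its flow. Since $\eta$ is closed, $\phi_t$ preserves area. (This
is Liouville's theorem for smooth $\eta$. In general, approximate $\eta$
uniformly by smooth closed forms; the flows converge uniformly by Gronwall's
lemma.) The flow fixes every point of $\A$, so it preserves $M\setminus\A$,
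and for $x\notin\A$
\[
\frac1T\int_0^T\theta(X)(\phi_t(x))\,dt=\frac{g(\phi_T(x))-g(x)}{T}.
\]
By Poincar\'e's recurrence theorem, for almost every such $x$ the right-hand
side tends to zero along some sequence $T\to\infty$. On $\A$ we have
$\theta(X)=0$. So the Birkhoff average of the continuous function $\theta(X)$
is zero almost everywhere, and the ergodic theorem gives
\[
\int_M\theta\wedge\eta=\int_M\theta(X)\,\Omega=0.\qedhere
\]
\end{proof}

\subsection{The last equality}

Let $\bar M$ be the abelian cover of $M$, whose deck group is $H_1(M,\Z)$. We
write $\bar K$ for the preimage in $\bar M$ of a set $K\subset M$. A subset of
$\R$ is called null if it has Lebesgue measure zero.

\begin{lemma}\label{gap}
Let $K\subset M$ be compact and connected. There is $\delta>0$ with the
following property. If $f\co\bar M\to\R$ is $1$-Lipschitz and $f(\bar K)$ is
null, then $f(x)=f(y)$ for all $x,y\in\bar K$ with $d(x,y)<\delta$.
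\end{lemma}

\begin{proof}
Homology is taken with real coefficients. Set $O=M\setminus K$. By duality
\cite[VIII.7.2]{Dold} we have $H_2(M,O)\cong\check H^0(K)=\R$, so $H_1(O)$ has
finite dimension. Choose finitely many loops spanning it, and join by paths in
$O$ those which lie in the same component of $O$. Call the resulting compact
set $\Gamma$. Take $\delta$ less than $d(\Gamma,K)$ and less than the
injectivity radius of $M$.

Since $f(\bar K)$ is null, the area formula shows that the derivative of $f$
along the geodesic segment $[x,y]$ vanishes almost everywhere on
$[x,y]\cap\bar K$. So $f(y)-f(x)$ is the sum of the increments of $f$ over the
components of $[x,y]\setminus\bar K$, and we may assume that $]x,y[$ is
disjoint from $\bar K$. Its projection $I$ is then a properly embedded open
arc in $O$, disjoint from $\Gamma$.

We claim that $]x,y[$ cuts off a region of finite area in
$\bar M\setminus\bar K$. The exact sequence of the pair $(O,O\setminus I)$
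reads
\[
0\to H_1(O\setminus I)\to H_1(O)\to\R\to H_0(O\setminus I),
\]
where the last arrow sends $1$ to the difference of the two sides of $I$. As
$\Gamma\subset O\setminus I$, the arrow $H_1(O\setminus I)\to H_1(O)$ is onto.
Hence the loops of $\Gamma$ span $H_1(O\setminus I)$, and the two sides of $I$
lie in different components of $O\setminus I$. By the construction of
$\Gamma$, one of these two components, say $P$, does not meet $\Gamma$. Thus
$H_1(P)=0$, and $P\cup I$ lifts homeomorphically to a surface
$\Delta\subset\bar M$ with boundary $]x,y[$. This surface has finite area and
is closed in $\bar M\setminus\bar K$, which proves the claim.

For $r>\delta$, let $\chi$ be a smooth, compactly supported function on
$\bar M$, equal to $1$ on the ball $B(x,r)$, with $|d\chi|\leq1$. The set
$N=f(\bar K\cap\supp\chi)$ is compact and null. Put
\[
\psi_\ep(t)=\int_0^t\mathbf 1_{\{d(s,N)>\ep\}}\,ds,\qquad g=\psi_\ep\circ f .
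\]
The function $g$ is $1$-Lipschitz and locally constant near
$\bar K\cap\supp\chi$, so $\chi\,dg$ has compact support in $\Delta$. Stokes'
formula, which extends to Lipschitz $g$ by smoothing, gives
\[
|g(y)-g(x)|=\Bigl|\int_\Delta d\chi\wedge dg\Bigr|
\leq\area\bigl(\Delta\setminus B(x,r)\bigr).
\]
Let $\ep\to0$, so that $g\to f$, and then let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
We have to show that $V^\perp\subset E$. For $x,y\in\bar M$, let $f_x(y)$ be
the infimum, over the piecewise $C^1$ paths from $x$ to $y$, of the length of
the part outside $\bar\A$. The function $f_x$ is $1$-Lipschitz.

Let us check that $f_x(\bar\A)$ is null. Along a $C^1$ arc $\ga$ we have
$|(f_x\circ\ga)'|\leq|\dot\ga|\,\mathbf 1_{\{\ga\notin\bar\A\}}$ almost
everywhere. So $f_x(\ga\cap\bar\A)$ is null, and $f_x$ is constant on $\ga$ if
$\ga\subset\bar\A$. Since $B$ is rectifiable and $f_x$ is Lipschitz, it follows
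that $f_x(\bar B)$ is null. Now take a countable atlas of $\bar M$, and
consider the countably many lines on which one coordinate has a fixed rational
value. Every non-constant arc meets one of them. So every value of $f_x$ on
$\bar\A\setminus\bar B$ is attained at a point of $\bar\A$ on one of these
lines, and such values form a null set.

Let $K$ be a connected component of $\A$, let $\delta$ be given by Lemma
\ref{gap}, and let $U$ be the open $\delta/3$-neighborhood of $K$. Take a
closed curve in $U$, with homology class $h$. Following one of its lifts, we
find points $x_0,x_1,\dots,x_n=h\cdot x_0$ of $\bar K$ with
$d(x_i,x_{i+1})<\delta$. The lemma gives $f_{x_0}(h\cdot x_0)=f_{x_0}(x_0)=0$,
so $h\in V$.

Therefore a smooth closed one-form $\theta$ with class in $V^\perp$ is exact
near each component of $\A$. In a compact metric space, every neighborhood of
a component contains an open and closed neighborhood of it. So $\A$ splits
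into finitely many disjoint compact sets, near each of which $\theta$ is
exact. Hence there is a smooth function $g$ on $M$ with $\theta=dg$ near $\A$,
and $[\theta]=[\theta-dg]\in E$.
\end{proof}

\section{On Unrectifiable Sets of Fixed Points}

The example rests on Whitney's discovery \cite{Whitney} that a $C^1$ function
need not be constant on an arc of critical points. See \cite{Norton} for arcs
such as the von Koch curve, and \cite{Mather04} for an earlier use of this
phenomenon to construct Aubry sets.

\begin{proof}[Proof of Theorem \ref{example}]
Let $\kappa=(\kappa_1,\kappa_2)\co[0,1]\to\R^2$ be the von Koch arc from
$(0,0)$ to $(1,0)$, with its usual parametrisation, and extend it to $\R$ by
$\kappa(t+1)=\kappa(t)+(1,0)$. It projects to a simple closed curve $K$ in
$\T^2=\R^2/\Z^2$. By self-similarity, the images of two non-consecutive
intervals $[j4^{-n},(j+1)4^{-n}]$ are at a distance at least a fixed multiple
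of $3^{-n}$. This gives the classical estimate
\[
|s-t|\leq C\,|\kappa(s)-\kappa(t)|^{\log4/\log3}\quad\mbox{for } |s-t|\leq1 .
\]
Define $w$ on $K$ by $w(\kappa(t))=t-\kappa_1(t)$. Since the exponent exceeds
one, we have $w(y)-w(x)=-dx_1(y-x)+o(|y-x|)$, uniformly for nearby $x,y\in K$.
This is the condition under which Whitney's extension theorem
\cite[3.1.14]{Federer} extends $w$ to a $C^1$ function on $\T^2$ with
$dw=-dx_1$ on $K$.

Take a smooth function $Q\geq0$ with zero set $K$, and put
$L(x,v)=\frac12|v|^2+Q(x)$. Then $\al(0)=0$. Constant curves in $K$ have zero
action, while $L\geq\ep(1+|v|)$ for some $\ep>0$ near any other point, so
$\A_0=K$. The continuous closed form $dx_1+dw$ vanishes on $\A_0$, and the
proof of $G\subset V^\perp$ shows that $[dx_1]\in V_0^\perp$. But $[dx_1]$ has
period one on smooth closed curves arbitrarily close to $K$. Hence it does not
belong to $E_0$, which equals $\vect F_0$ by Theorem \ref{main} (ii).
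\end{proof}

The same form $dx_1+dw$ shows that Theorem \ref{main} (ii) would fail if
$G_\om$ were defined with continuous forms.

\end{document}
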